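\documentclass[english]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\JH}{\operatorname{JH}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rbar}{\overline{r}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Thetabar}{\overline{\Theta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
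\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\title{Gauss sums and multiplicity one at full congruence level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a Hecke eigenspace in the mod $p$ cohomology of Shimura curves, with infinite level at a place $v$ above $p$ and minimal level elsewhere.
For Galois representations which are tame and generic at $v$, Le--Morra--Schraen and Hu--Wang identified the invariants of $\pi$ under the first congruence subgroup with the representation $D_0$ of Breuil and Pa\v{s}k\={u}nas.
We give a short proof of the theorem of Le--Morra--Schraen.
The global input is still the work of Emerton--Gee--Savitt, but the study of submodules of projective envelopes is replaced by the valuation of one Gauss sum and the computation of one trace.
\end{abstract}

\maketitle

\section{Introduction}

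Let $p$ be a prime, $F$ a totally real field unramified at $p$, and $v$ a place of $F$ above $p$ with residue field $\F_q$, where $q=p^f$.
A modular representation $\rbar:G_F\to\GL_2(\overline{\F}_p)$ cuts out a smooth representation $\pi$ of $\GL_2(F_v)$ from the mod $p$ cohomology of a tower of Shimura curves, which we take to have minimal level away from $v$ (see \S\ref{sec:global}).
It is expected that $\pi$ is determined by $\rhobar=\rbar|_{G_{F_v}}$.
Let $K(1)$ be the kernel of the reduction map from $\GL_2(\cO_{F_v})$ to $\Gamma=\GL_2(\F_q)$.
Our purpose is to give a short proof of the following theorem of Le, Morra and Schraen \cite[Theorem 1.1]{LMS} (cf.\ Theorem \ref{thm:main}).

\begin{thm}\label{thm:intro}
If $\rbar$ satisfies the Taylor--Wiles hypotheses and $\rhobar$ is tamely ramified and $1$-generic, then $\pi^{K(1)}\cong D_0(\rhobar)$, where $D_0(\rhobar)$ is the $\Gamma$-representation defined in \cite{BP}.
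Hence $\pi^{K(1)}$ is multiplicity free and is determined by the restriction of $\rhobar$ to inertia.
\end{thm}

Emerton, Gee and Savitt \cite{EGS} proved multiplicity one for lattices with irreducible cosocle in tame types.
The difficulty in Theorem \ref{thm:intro} is to pass from these lattices to projective envelopes of Serre weights.
In \cite{LMS} this is done by describing the submodules of the mod $p$ envelopes, using a multifiltration, translation principles and extensions between Serre weights.
The independent proof of Hu and Wang \cite{HW} analyses the same envelopes by means of the structure theory of \cite[\S\S 3--4]{BP}.
Both proofs then appeal to the socle filtrations of lattices in tame types \cite[Theorem 5.1.1]{EGS}.
Hu and Wang allow a weaker genericity hypothesis, and Le \cite{Le}, building on \cite{LMS}, treats wildly ramified $\rhobar$.
We do not address these two extensions.

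Our argument involves no filtrations and no extension groups.
Let $P$ be the projective envelope over the Witt vectors of a modular weight $\sigma$.
As $P[1/p]$ is a sum of $2^f$ distinct tame types, an endomorphism of $P$ is just a list of $2^f$ scalars.
A Gauss sum relation in the group ring of the unipotent subgroup produces endomorphisms $x_0,\dots,x_{f-1}$, each factoring through the envelope of another modular weight, whose scalars are all $0$ or $p$.
The trace of $x_0\cdots x_{f-1}$ shows that this product is nonzero modulo $p$, and it follows that no modular weight is repeated in $P/(p,x_0,\dots,x_{f-1})P$.
A short induction then shows that every map $P\to\pi$ factors through a lattice in a single tame type, where \cite{EGS} applies.

Section \ref{sec:weights} recalls the classical decomposition numbers of $\Gamma$, with a verification in our notation.
Section \ref{sec:proj} constructs the $x_i$, and Section \ref{sec:local} contains the induction.
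Theorem \ref{thm:intro} is deduced in Section \ref{sec:global}.

\subsection{Acknowledgments}
The reduction of Theorem \ref{thm:intro} to a local criterion is the strategy of \cite{LMS} and \cite{HW}.
Integral projective envelopes were brought to this problem in \cite[\S 2]{Le}, where a statement close to the case $\#J=1$ of Proposition \ref{prop:factor} is derived from the structure theorems of \cite{LMS} and \cite{EGS}.
For $\SL_2(\F_q)$, Nebe \cite{Nebe} described the homomorphisms between projective lattices, starting from Koshita's presentation of the mod $p$ group algebra (see also \cite{Eisele}).
The basis found in the proof of Theorem \ref{thm:quotient} is a generic $\GL_2$ analogue of her description, and our trace argument is an instance of the self-duality of group rings exploited in \cite{Plesken,Nebe}.
Lemma \ref{lem:gauss} is classical; relations of this kind underlie \cite{Raynaud}.
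Valuations of character sums were used to study lattices in principal series types in \cite{Breuil}.
What we add is the direct construction of the $x_i$ from Lemma \ref{lem:gauss}, and the observation that they suffice for Theorem \ref{thm:intro}.

\subsection{Notation}\label{sec:notation}
We assume $p\geq5$, as is forced by $1$-genericity.
Let $\F$ be a finite field containing $\F_{q^2}$, let $\cO$ be its ring of Witt vectors, and write $[\,\cdot\,]$ for Teichm\"uller lifts.
Enlarging $\F$ is harmless, so we assume that $\cO[1/p]$ is a splitting field for $\Gamma$.
Subscripts $i,j$ lie in $\Z/f$, which we identify with $\{0,\dots,f-1\}$ in exponents.
Maps between $\Gamma$-modules are $\cO[\Gamma]$-linear.

A \emph{tame type} is an irreducible principal series or cuspidal representation $\Theta$ of $\Gamma$ over $\cO[1/p]$.
Its dimension is $q\pm1$, and $\Thetabar$ denotes its semisimplified reduction.
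A \emph{Serre weight} is a simple $\F[\Gamma]$-module, and $\JH(M)$ is the set of Serre weights occurring in $M$.
We write $P_\tau$ for the projective $\cO[\Gamma]$-envelope of a Serre weight $\tau$.
Recall that the multiplicity of $\tau$ in a finite $\F[\Gamma]$-module $M$ is $\dim\Hom(P_\tau,M)$, and that the multiplicity of $\Theta$ in $P_\tau[1/p]$ is that of $\tau$ in $\Thetabar$ (Brauer reciprocity).

Let $U\subset\Gamma$ be the group of matrices $u_a=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$, and let $H\subset\Gamma$ be the group of matrices $\diag(t,1)$.
We write $\chi$ for the character $\diag(t,1)\mapsto[t]$ of $H$ and for its reduction.

\section{Serre weights and tame types}\label{sec:weights}

Every Serre weight has the form
\[
F(A)=\bigotimes_i\big(\Sym^{b_i-a_i}\F^2\otimes{\det}^{a_i}\big)^{(i)},
\]
where $(i)$ denotes the $i$-th Frobenius twist and $A$ is a tuple of intervals of integers $A_i=[a_i,b_i]$ of sizes $n_i=b_i-a_i+1\in[1,p]$.
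The sizes are determined by the weight.
The restriction of $F(A)$ to $H$ is the sum of the characters $\chi^{\sum l_ip^i}$ for $(l_i)\in\prod A_i$.
The weight is \emph{$1$-deep} if $2\leq n_i\leq p-2$ for all $i$.

In this section and the next we fix a $1$-deep weight $\sigma=F(A)$.
The weights defined below are the vertices surrounding $\sigma$ in the extension graph of \cite[\S 2]{LMS}.

\begin{defin}
For an interval $[a,b]$, put
\begin{gather*}
[a,b]^{0}=[a,b],\qquad [a,b]^{+1}=[a-1,b],\qquad [a,b]^{-1}=[a,b-1],\\
[a,b]^c=[b+1,a+p-1].
\end{gather*}
For $\eps\in\{0,\pm1\}^{\Z/f}$, let $\supp\eps=\{i:\eps_i\neq0\}$ and $\sigma_\eps=F(A(\eps))$, where
\[
A(\eps)_i=\begin{cases}A_i^{\eps_i}&\text{if }\eps_{i+1}=0,\\ (A_i^{\eps_i})^c&\text{if }\eps_{i+1}\neq0.\end{cases}
\]
For $s\in\{\pm1\}^{\Z/f}$ and $J\subset\Z/f$, let $s_J$ be the tuple equal to $s$ on $J$ and to $0$ elsewhere.
\end{defin}

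The sizes of the $A(\eps)_i$ lie in $[1,p-1]$, and $\sigma_0=\sigma$.
The support of $\eps$ is detected by characters of $H$.

\begin{lem}\label{lem:test}
For nonempty $J\subset\Z/f$, let $\chi_J=\chi^{\sum k_ip^i}$, where $k_i=b_i+1$ if $i+1\in J$ and $k_i=a_i$ otherwise.
Then $\chi_J$ occurs once in $\sigma_\eps|_H$ if $\supp\eps=J$, and does not occur otherwise.
The weights $\sigma_\eps$ are pairwise nonisomorphic.
\end{lem}
\begin{proof}
Let $l\in\prod A(\eps)_i$.
Since $l_i\in[a_i-1,a_i+p-1]$ and $k_i\in[a_i,a_i+p-2]$, we have $|l_i-k_i|\leq p-1$.
The equality $l_i-k_i=p-1$ forces $i+1\notin J$, and $l_i-k_i=1-p$ forces $(\eps_i,\eps_{i+1})=(1,0)$.
Neither can hold for all $i$, so $|\sum(l_i-k_i)p^i|<q-1$.
Thus $\chi^{\sum l_ip^i}=\chi_J$ if and only if $\sum(l_i-k_i)p^i=0$, that is, if and only if $l=k$.

As $\sigma$ is $1$-deep, we have $a_i\in A_i^{\eps_i}$ and $b_i+1\in(A_i^{\eps_i})^c$.
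These two intervals are disjoint, so $k\in\prod A(\eps)_i$ exactly when $\supp\eps=J$.
This proves the first claim.
It follows that $\sigma_\eps$ determines $\supp\eps$, and then the size of $A(\eps)_i$ determines $\eps_i$.
\end{proof}

The next proposition is well known (see \cite{Diamond} and \cite[\S 5]{Herzig}).

\begin{prop}\label{prop:types}
There are pairwise nonisomorphic tame types $\Theta_s$, indexed by $s\in\{\pm1\}^{\Z/f}$, such that
\[
\Thetabar_s\cong\bigoplus_{J\subset\Z/f}\sigma_{s_J}
\qquad\text{and}\qquad
P_\sigma[1/p]\cong\bigoplus_s\Theta_s.
\]
\end{prop}
\begin{proof}
Fix $s$ and put $\delta=\prod_i(-s_i)$.
We compute the Brauer character of $\bigoplus_J\sigma_{s_J}$.

Let $g$ be semisimple and noncentral.
Let $Z_i$ be the set of $p^i$-th powers of the Teichm\"uller lifts of its two eigenvalues, and for $z\in Z_i$ let $z'$ be the other element of $Z_i$.
The $i$-th factor of $\sigma$ has character $\sum_{z\in Z_i}c_i(z)$, where $c_i(z)=z^{b_i+1}(z')^{a_i}/(z-z')$.
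Applying the operation $+1$, $-1$ or $c$ to an interval amounts to multiplying the summand by $1/z'$, $1/z$ or $-(z')^p$ respectively (in the last case, exchange $z$ and $z'$).
Summing over $J$, we find the value
\[
\sum_{(z_i)\in\prod Z_i}\ \prod_i c_i(z_i)\Big(1-\frac{(z'_{i-1})^p}{w_i}\Big),
\qquad
w_i=\begin{cases}z_i'&\text{if }s_i=+1,\\ z_i&\text{if }s_i=-1.\end{cases}
\]
A term vanishes unless $w_i=z_{i-1}^p$ for all $i$, in which case the $i$-th bracket is $-s_i(z_i-z_i')/w_i$.
These conditions determine the $z_i$ from $z_0$, and require $z_0^q=z_0$ if $\delta=1$ and $z_0^q=z_0'$ if $\delta=-1$.
So the value is $0$ unless $g$ is split and $\delta=1$, or $g$ is nonsplit and $\delta=-1$.
In those cases it is $\delta\sum_{z\in Z_0}z^m(z')^{m'}$, for integers $m,m'$ independent of $g$ with $m+m'=\sum(a_i+b_i)p^i$.

The endpoints of $A(\eps)_i$ add up to $a_i+b_i-|\eps_i|+p|\eps_{i+1}|$, so a scalar matrix $t$ acts on every $\sigma_\eps$ by $t^{m+m'}$.
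The dimension of $\bigoplus_J\sigma_{s_J}$ is
\[
\tr\prod_{i=0}^{f-1}\begin{pmatrix}n_i&p-n_i\\ n_i+s_i&p-n_i-s_i\end{pmatrix}=q+\delta,
\]
because the $i$-th matrix acts by $p$ on the line through $\binom11$ and by $-s_i$ on the quotient.

By the character table of $\Gamma$, these are the values of a principal series character if $\delta=1$, and of a cuspidal character if $\delta=-1$.
This character is irreducible: otherwise it would be a twist of $\mathrm{St}+\delta\cdot1$, and its reduction would involve a Serre weight of dimension $q$, whereas $\dim\sigma_\eps<q$.
This defines $\Theta_s$.

The $\Theta_s$ are distinct by Lemma \ref{lem:test}, and they occur in $P_\sigma[1/p]$ by Brauer reciprocity.
Their dimensions add up to $2^fq$.
This is the rank of $P_\sigma$, since $P_\sigma/pP_\sigma$ is a tensor product of $f$ representations of dimension $2p$ \cite[Lemmas 3.4 and 3.5]{BP}.
\end{proof}

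\section{Endomorphisms of generic projective envelopes}\label{sec:proj}

Write $P=P_\sigma$.
By Proposition \ref{prop:types}, an endomorphism of $P$ acts on each $\Theta_s$ by a scalar and is determined by these scalars.
Moreover, for every Serre weight $\tau$,
\begin{equation}\label{eq:rank}
\Hom(P_\tau,P)\text{ is $\cO$-free of rank }\#\{s:\tau\in\JH(\Thetabar_s)\}.
\end{equation}
We will construct endomorphisms from the commuting elements
\[
Y_i=\sum_{a\in\F_q^\times}[a]^{-p^i}u_a\in\cO[U].
\]
They satisfy $hY_ih^{-1}=\chi(h)^{p^i}Y_i$ for $h\in H$.

\begin{lem}\label{lem:gauss}
We have $Y_{i-1}^p\in p\,\cO^\times\, Y_i$ for all $i$.
\end{lem}
\begin{proof}
The augmentation ideal of $\cO[U]$ has basis $(u_a-1)_{a\neq0}$, so it is the regular representation of $H$.
Its $\chi^{p^i}$-eigenspace is therefore $\cO Y_i$, and $Y_{i-1}^p=\gamma Y_i$ for some $\gamma\in\cO$.
Let $\zeta$ be a primitive $p$-th root of unity.
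The ring homomorphism $\cO[U]\to\cO[\zeta]$ given by $u_a\mapsto\zeta^{\tr a}$, where $\tr a=\sum_ka^{p^k}$, sends $Y_j$ to
\[
\sum_{a\neq0}[a]^{-p^j}(\zeta^{\tr a}-1)\equiv(\zeta-1)\sum_{a\neq0}\sum_{k=0}^{f-1}[a]^{p^k-p^j}\equiv-(\zeta-1)\pmod{(\zeta-1)^2}.
\]
So every $Y_j$ maps to a uniformizer.
Hence $\gamma$ has the valuation of $(\zeta-1)^{p-1}$, which is that of $p$.
\end{proof}

\begin{prop}\label{prop:factor}
Let $\eps\in\{0,\pm1\}^{\Z/f}$ have support $J$.
There is an endomorphism $x_\eps$ of $P$ which factors through $P_{\sigma_\eps}$, and which acts on $\Theta_s$ by $p^{\#J}$ if $s_J=\eps$ and by $0$ otherwise.
\end{prop}
\begin{proof}
If $J$ is empty, take the identity.
Assume that $J$ is nonempty.

Let $e_1,e_2$ be the standard basis of $\F^2$, and let $\overline{\xi}=\bigotimes_ie_2^{n_i-1}\in\sigma$.
Expand $u_a\overline{\xi}=\bigotimes_i(a^{p^i}e_1+e_2)^{n_i-1}$, and likewise for the other monomials.
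The exponents of $a$ which appear are less than $q-1$, so $Y_j$ extracts minus the coefficient of $a^{p^j}$.
In other words, $Y_j$ acts on $\sigma$ as $-e_1\,\partial/\partial e_2$ in the $j$-th factor.
Since $0<n_j-1<p$, we get $\prod_{j\in J}Y_j\,\overline{\xi}\neq0$.

As $\#H$ is prime to $p$, we can lift $\overline{\xi}$ to an $H$-eigenvector $\xi\in P$ with character $\chi^{\sum a_ip^i}$.
Put
\[
\xi'=\prod_{j\in J}Y_j\,\xi,\qquad \xi''=\prod_{j\in J}Y_{j-1}^{n_{j-1}}\,\xi.
\]
The vector $\xi'$ generates $P$, because its image in $\sigma$ is nonzero.
The vector $\xi''$ has $H$-character $\chi_J$, so it defines a map $\Ind_H^\Gamma\chi_J\to P$.
The image of this map contains $\prod_{j\in J}Y_{j-1}^p\,\xi$, which is a unit multiple of $p^{\#J}\xi'$ by Lemma \ref{lem:gauss}.
Thus the image contains $p^{\#J}P$.
Since $P$ is projective, multiplication by $p^{\#J}$ on $P$ factors through $\Ind_H^\Gamma\chi_J$.

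The module $\Ind_H^\Gamma\chi_J$ is projective, and by Frobenius reciprocity it contains $P_\tau$ as a summand as many times as $\chi_J$ occurs in $\tau|_H$.
By \eqref{eq:rank}, only summands of the form $P_{\sigma_\nu}$ admit a nonzero map to $P$.
Lemma \ref{lem:test} therefore gives
\[
p^{\#J}=\sum_{\supp\nu=J}x_\nu\qquad\text{in }\End(P),
\]
where $x_\nu$ factors through $P_{\sigma_\nu}$.
If $\nu\neq s_J$, then $\sigma_\nu\notin\JH(\Thetabar_s)$, so $\Theta_s$ does not occur in $P_{\sigma_\nu}[1/p]$ and $x_\nu$ kills $\Theta_s$.
The remaining term $x_{s_J}$ must then act on $\Theta_s$ by $p^{\#J}$.
\end{proof}

Now fix $s$, and abbreviate $\sigma_J=\sigma_{s_J}$, $P_J=P_{\sigma_J}$, $x_J=x_{s_J}$ and $x_i=x_{\{i\}}$.
Comparing scalars, we see that
\begin{equation}\label{eq:relations}
x_J=\prod_{i\in J}x_i\qquad\text{and}\qquad x_i^2=px_i
\end{equation}
in the commutative ring $\End(P)$.

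\begin{thm}\label{thm:quotient}
Each weight in $\JH(\Thetabar_s)$ occurs at most once in
\[
Q=P\big/\big(pP+\textstyle\sum_ix_iP\big).
\]
\end{thm}
\begin{proof}
Since $U$ is a $p$-group, $P$ is free over $\cO[U]$.
An endomorphism of $P$ is thus given by a matrix over $\cO[U]$, and its trace over $\cO$ is divisible by $\#U=q$.
The endomorphism $x_{\Z/f}$ acts by $q$ on $\Theta_s$ and by $0$ on the other types, so its trace is $q(q\pm1)$.
It follows that
\begin{equation}\label{eq:nonzero}
x_{\Z/f}\notin p\End(P).
\end{equation}

Fix $J$, and write $x_J=\alpha\beta$ with $\beta:P\to P_J$ and $\alpha:P_J\to P$.
We claim that the maps $x_T\alpha$, for $T\subset\Z/f$ disjoint from $J$, form a basis of $\Hom(P_J,P)$.
There are $2^{f-\#J}$ of them, which is the rank given by \eqref{eq:rank}, so it suffices to prove that they are linearly independent modulo $p$.
Suppose that $\sum_Tc_Tx_T\alpha$ is divisible by $p$ and that some $c_T\in\cO$ is a unit.
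Choose $T_0$ minimal such that $c_{T_0}$ is a unit, and let $T_1$ be the complement of $J\cup T_0$.
Composing with $x_{T_1}$ and $\beta$ gives
\[
\sum_Tc_T\,x_{T_1}x_Tx_J\in p\End(P).
\]
If $T\subsetneq T_0$, then $p$ divides $c_T$.
If $T\not\subset T_0$, then $T$ meets $T_1$, and $p$ divides $x_{T_1}x_T$ by \eqref{eq:relations}.
The remaining term is $c_{T_0}x_{\Z/f}$, which contradicts \eqref{eq:nonzero} and proves the claim.

The surjection $\Hom(P_J,P)\to\Hom(P_J,Q)$ kills $x_T\alpha$ for nonempty $T$.
Hence $\Hom(P_J,Q)$ is spanned over $\F$ by the image of $\alpha$.
\end{proof}

\section{The Breuil--Pa\v{s}k\={u}nas representation}\label{sec:local}

Let $\rhobar:G_{F_v}\to\GL_2(\F)$ be tamely ramified and $1$-generic in the sense of \cite[Definition 4.1]{LMS}, and let $W(\rhobar)$ be its set of Serre weights \cite{BDJ}, normalized as in \cite{EGS}.
This set depends only on the restriction of $\rhobar$ to inertia.
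We use $1$-genericity only through the two consequences recorded with its definition: $\rhobar$ is generic in the sense of \cite{BP} and \cite{EGS}, and \emph{every weight in $W(\rhobar)$ is $1$-deep}.

Consider the following property of a finite $\F[\Gamma]$-module $D$:
\begin{equation}\label{eq:property}
\soc D\cong\bigoplus_{\sigma\in W(\rhobar)}\sigma,\quad\text{and each }\sigma\in W(\rhobar)\text{ occurs exactly once in }D.
\end{equation}
By \cite[Theorem 1.1 and \S 13]{BP}, there is up to isomorphism a unique module $D_0(\rhobar)$ which is maximal for inclusion among those satisfying \eqref{eq:property}, and it is multiplicity free.
In particular, every module satisfying \eqref{eq:property} embeds in $D_0(\rhobar)$.

Tameness enters through the following result of Diamond \cite{Diamond}.

\begin{lem}\label{lem:diamond}
There is a tame type $\Theta$ with $\JH(\Thetabar)=W(\rhobar)$.
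\end{lem}
\begin{proof}
Up to a fixed twist, $W(\rhobar)$ is the image of $\JH(\overline{V})$, for a tame type $V$, under Herzig's reflection $\mathcal{R}:F(A)\mapsto F(A^c)$ (see \cite{Herzig}; this is the definition adopted in \cite{LMS}).
A weight $\kappa\in\JH(\overline{V})$ is $1$-deep because $\mathcal{R}\kappa$ is, so $\JH(\overline{V})=\{\kappa_{s_J}\}_J$ for some $s$ by Proposition \ref{prop:types}.
The identity $([a,b]^{\pm1})^c=([a,b]^c)^{\mp1}$ gives $\mathcal{R}(\kappa_\eps)=(\mathcal{R}\kappa)_{-\eps}$.
Now apply Proposition \ref{prop:types} to $\mathcal{R}\kappa$ and $-s$.
\end{proof}

Fix such a $\Theta$.
For $\sigma\in W(\rhobar)$, let $L_\sigma$ be the image of $P_\sigma$ under the projection $P_\sigma[1/p]\to\Theta$.
It is a lattice with cosocle $\sigma$, and we put $\overline{L}_\sigma=L_\sigma/pL_\sigma$.

\begin{prop}\label{prop:criterion}
Let $D$ be a finite $\F[\Gamma]$-module such that $\JH(\soc D)=W(\rhobar)$ and $\dim\Hom(\overline{L}_\sigma,D)\leq1$ for all $\sigma\in W(\rhobar)$.
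Then $D$ satisfies \eqref{eq:property}.
\end{prop}
\begin{proof}
For $\sigma\in W(\rhobar)$, the hypotheses show that $\Hom(\sigma,D)$ is one-dimensional and that every map $\overline{L}_\sigma\to D$ factors through $\sigma$.
It suffices to prove that every map $\phi:P_\sigma\to D$ factors through $\sigma$.
We do this for all $\sigma\in W(\rhobar)$ at once, by induction on the length of the image of $\phi$.

Assume $\phi\neq0$, and use the notation of Section \ref{sec:proj} for the weight $\sigma$ and the tuple $s$ with $\Theta_s\cong\Theta$.
Write $x_i=\alpha\beta$ with $\beta:P\to P_{\{i\}}$ and $\alpha:P_{\{i\}}\to P$.
Since $\sigma_{\{i\}}\not\cong\sigma$, both $\alpha$ and $\beta$ land in the radicals of their targets.
In particular, the image of $\phi\alpha$ is strictly smaller than that of $\phi$.
As $\sigma_{\{i\}}\in W(\rhobar)$, the inductive hypothesis shows that $\phi\alpha$ kills $\rad P_{\{i\}}$.
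Hence $\phi x_i=\phi\alpha\beta=0$.
This holds for all $i$, so $\phi$ factors through the module $Q$ of Theorem \ref{thm:quotient}.

Each $x_i$ acts on $\Theta$ by $p$, so $P\to\overline{L}_\sigma$ also factors through $Q$.
Let $N$ be the kernel of $Q\to\overline{L}_\sigma$.
Every weight of $W(\rhobar)$ occurs in $\overline{L}_\sigma$, so none occurs in $N$ by Theorem \ref{thm:quotient}.
The image of $N$ in $D$ therefore meets $\soc D$ trivially, and is zero.
Thus $\phi$ factors through $\overline{L}_\sigma$, and hence through $\sigma$.
\end{proof}

\section{Global applications}\label{sec:global}

Our setting is that of \cite[\S 6.5]{EGS} and \cite[\S 5]{LMS}.
Let $B$ be a quaternion algebra over $F$ which is split at all places above $p$ and at no more than one infinite place.
Let $\rbar:G_F\to\GL_2(\F)$ be a continuous representation such that:
\begin{enumerate}
\item[(i)] $\rbar$ is modular for $B$;
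\item[(ii)] $\rbar|_{G_{F(\zeta_p)}}$ is absolutely irreducible, and its projective image is not $A_5$ if $p=5$;
\item[(iii)] $\rbar|_{G_{F_w}}$ is generic in the sense of \cite[Definition 2.1.1]{EGS} for all $w\mid p$;
\item[(iv)] $\rbar|_{G_{F_w}}$ is nonscalar at the places $w$ where $B$ ramifies.
\end{enumerate}
The construction of \cite[\S 6.5]{EGS} attaches to $\rbar$ a minimal level $K^v$ and a coefficient module away from $v$, a central character, and a maximal ideal $\m$ of a Hecke algebra.
Let $S$ be the direct limit, over all levels at $v$, of the resulting spaces of mod $p$ forms.
These are the first \'etale cohomology groups of Shimura curves if $B$ is indefinite, and spaces of algebraic modular forms if $B$ is definite.
Put $\pi=\Hom_{G_F}(\rbar,S[\m])$ in the first case and $\pi=S[\m]$ in the second.
As $\m$ is non-Eisenstein, $\pi^{K(1)}$ is the space obtained in the same way at the finite level $K^vK(1)$.

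Let $\rhobar=\rbar|_{G_{F_v}}$.
The center of $\Gamma$ acts on $\pi^{K(1)}$ and on the weights in $W(\rhobar)$ by one and the same character.
Let $\mathcal{C}$ be the category of finite $\F[\Gamma]$-modules with this central character.
Our global input is the following, which is also the input of \cite{LMS} and \cite{HW}.

\begin{thm}[{\cite[\S\S 6.2, 6.5, Theorems 9.1.1 and 10.1.1]{EGS}}]\label{thm:EGS}
Assume \emph{(i)--(iv)}.
There are a local ring $(R_\infty,\m_\infty)$ with residue field $\F$ and an exact functor $M_\infty$ from $\mathcal{C}$ to finitely generated $R_\infty$-modules with the following properties.
\begin{enumerate}
\item The space $\Hom(V,\pi^{K(1)})$ is dual to $M_\infty(V)/\m_\infty M_\infty(V)$, functorially in $V$.
\item For a Serre weight $\sigma\in\mathcal{C}$, we have $M_\infty(\sigma)\neq0$ if and only if $\sigma\in W(\rhobar)$.
\item If $L$ is a lattice with irreducible cosocle in a tame type and $L/pL\in\mathcal{C}$, then $M_\infty(L/pL)$ is cyclic.
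\end{enumerate}
\end{thm}

We can now prove Theorem \ref{thm:intro}.

\begin{thm}\label{thm:main}
Assume \emph{(i)--(iv)}, and that $\rhobar$ is tamely ramified and $1$-generic.
Then $\pi^{K(1)}\cong D_0(\rhobar)$.
This representation is multiplicity free and depends only on the restriction of $\rhobar$ to inertia.
\end{thm}
\begin{proof}
Put $D=\pi^{K(1)}$ and $D_0=D_0(\rhobar)$.
Parts (1) and (2) of Theorem \ref{thm:EGS}, with Nakayama's lemma, give $\JH(\soc D)=W(\rhobar)$.
Parts (1) and (3) give $\dim\Hom(\overline{L}_\sigma,D)\leq1$ for $\sigma\in W(\rhobar)$.
By Proposition \ref{prop:criterion}, $D$ satisfies \eqref{eq:property}, so it embeds in $D_0$.

The opposite embedding is known from \cite[Proposition 9.3]{Breuil}, and it also follows from exactness of $M_\infty$ in the usual way.
The center of $\Gamma$ has order prime to $p$ and $\soc D_0\in\mathcal{C}$, so $D_0\in\mathcal{C}$.
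No weight of $W(\rhobar)$ occurs in $D_0/\soc D_0$, so $M_\infty(\soc D_0)\to M_\infty(D_0)$ is an isomorphism by (2).
By (1), the restriction map
\[
\Hom(D_0,D)\to\Hom(\soc D_0,D)
\]
is bijective.
An isomorphism $\soc D_0\cong\soc D$ therefore extends to a map $D_0\to D$, which is injective because it is injective on the socle.
Comparing dimensions gives $D\cong D_0$.
The last assertion consists of the properties of $D_0(\rhobar)$ and $W(\rhobar)$ recalled in Section \ref{sec:local}.
\end{proof}

\begin{thebibliography}{LMS22}

\bibitem[BDJ10]{BDJ}
Kevin Buzzard, Fred Diamond, and Frazer Jarvis, \emph{On Serre's conjecture for mod $\ell$ Galois representations over totally real fields}, Duke Math. J. \textbf{155} (2010), no.~1, 105--161.

\bibitem[BP12]{BP}
Christophe Breuil and Vytautas Pa\v{s}k\={u}nas, \emph{Towards a modulo $p$ Langlands correspondence for $\GL_2$}, Mem. Amer. Math. Soc. \textbf{216} (2012), no.~1016.

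\bibitem[Bre14]{Breuil}
Christophe Breuil, \emph{Sur un probl\`eme de compatibilit\'e local-global modulo $p$ pour $\GL_2$}, J. Reine Angew. Math. \textbf{692} (2014), 1--76.

\bibitem[Dia07]{Diamond}
Fred Diamond, \emph{A correspondence between representations of local Galois groups and Lie-type groups}, $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser., vol. 320, Cambridge Univ. Press, 2007, pp.~187--206.

\bibitem[EGS15]{EGS}
Matthew Emerton, Toby Gee, and David Savitt, \emph{Lattices in the cohomology of Shimura curves}, Invent. Math. \textbf{200} (2015), no.~1, 1--96.

\bibitem[Eis13]{Eisele}
Florian Eisele, \emph{The $p$-adic group ring of $\SL_2(p^f)$}, arXiv:1301.7622.

\bibitem[Her09]{Herzig}
Florian Herzig, \emph{The weight in a Serre-type conjecture for tame $n$-dimensional Galois representations}, Duke Math. J. \textbf{149} (2009), no.~1, 37--116.

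\bibitem[HW18]{HW}
Yongquan Hu and Haoran Wang, \emph{Multiplicity one for the mod $p$ cohomology of Shimura curves: the tame case}, Math. Res. Lett. \textbf{25} (2018), no.~3, 843--873.

\bibitem[Le19]{Le}
Daniel Le, \emph{Multiplicity one for wildly ramified representations}, Algebra Number Theory \textbf{13} (2019), no.~8, 1807--1827.

\bibitem[LMS22]{LMS}
Daniel Le, Stefano Morra, and Benjamin Schraen, \emph{Multiplicity one at full congruence level}, J. Inst. Math. Jussieu \textbf{21} (2022); arXiv:1608.07987.

\bibitem[Neb00]{Nebe}
Gabriele Nebe, \emph{The group ring of $\SL_2(p^f)$ over $p$-adic integers for $p$ odd}, J. Algebra \textbf{230} (2000), 424--454.

\bibitem[Ple83]{Plesken}
Wilhelm Plesken, \emph{Group rings of finite groups over $p$-adic integers}, Lecture Notes in Math., vol. 1026, Springer, 1983.

\bibitem[Ray74]{Raynaud}
Michel Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974), 241--280.

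\end{thebibliography}

\end{document}
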